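\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The connected sum theorem]{A short proof of the connected sum theorem for stable cohomotopy Seiberg-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer's gluing theorem is derived from one integral estimate, by projecting the curvature equation onto finitely many forms which vanish in the gluing region.
\end{abstract}
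\maketitle

\section{Introduction}

Bauer and Furuta \cite{BF} associate to a closed $spin^c$ four-manifold $X$ the class
\[
[\mu_X]\in\pi^b_{\T,H}(Pic^0(X);\ind(D))
\]
of its monopole map. In this equivariant stable cohomotopy group, $\T$ is the circle group, $H$ is a universe, $b=b_2^+(X)$, and $\ind(D)$ is the index bundle of the Dirac operator over the Picard torus. Many computations of the invariant rest on the following result.

\begin{thm}[Bauer \cite{Bauer}]\label{sum}
Let $M_0$ and $M_1$ be closed connected $spin^c$ four-manifolds. Then
\[
[\mu_{M_0\#M_1}]=[\mu_{M_0}]\wedge[\mu_{M_1}],
\]
where $\T$ acts diagonally on the smash product.
\end{thm}

This article gives a short proof, without any restriction on Betti numbers. It includes Bauer's more general statement on permuting the ends of several necks, Theorem \ref{gluing} below.

The original proof removes the quadratic terms of the monopole map from the middle of a long neck and then rotates the necks into one another. Cutting off the connection creates curvature, which has to be controlled as the neck grows. This takes an elliptic estimate uniform in the neck length, obtained from weighted Sobolev spaces on manifolds with tubular ends, together with a maximum principle and exponential decay for one-forms. For two of the three homotopies the conclusion is conditional: solutions obeying certain bounds obey better ones. Bauer's theorem has been extended to families by Tomlin \cite{Tomlin}, and his method has been adapted to $Pin^-(2)$-monopoles by Wu \cite{Wu}. The other known approach is through the more general gluing theorems of Manolescu \cite{Man} and of Khandhawit, Lin and Sasahira \cite{KLS}. These need boundary value problems and Conley index theory.

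The proof below starts from the observation that compactness survives if only finitely many components of the curvature equation are imposed. The Weitzenb\"ock formula controls one derivative of the quadratic term $\sigma(\phi)$, whatever the connection is. By Rellich's theorem, finitely many test forms then suffice to detect a large spinor. These forms can be chosen to vanish in the middle of the neck, and so can the finitely many one-forms through which the connection still varies. After that, only the linear Dirac operator remains to be glued.

The neck length is chosen once, before any solution is considered, and no elliptic estimate has to be uniform in it. Nothing is needed about the decay of solutions. There are two linear homotopies, and the same inequality bounds all zeros of both.

Several ingredients are borrowed. The formulation by permutations, the gluing map $V$ on spinors and the deduction of Theorem \ref{sum} from Theorem \ref{gluing} are Bauer's; the map $V$ is a form of excision for the index, compare \cite[7.1]{DK}. Projecting the nonlinear term of the monopole map to a finite dimensional space goes back to Furuta \cite{Furuta}. Proposition \ref{test} is an inequality of Ehrling's type, and the integral and pointwise uses of the Weitzenb\"ock formula are modelled on \cite{Witten} and \cite{KM}. From \cite{BF} we take the construction of the invariant and its independence of choices. No result of \cite{Bauer} is used.

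\section{The setup}

Let $X$ be a closed $spin^c$ four-manifold with components $X_1,\dots,X_n$, each of them cut by a three-sphere into two parts $X_i^-$ and $X_i^+$. For a permutation $\tau$, let $X^\tau$ be the manifold with components $X_i^-\cup X^+_{\tau(i)}$.

Choose a metric for which the cutting spheres are the middle slices of necks $[-L,L]\times S^3$, with $S^3$ the unit sphere. The scalar curvature on the necks is $s=6$. Identify the $spin^c$-structure on each neck with the one induced by the spin structure, and fix a $spin^c$-connection $A_0$ which is the spin connection there. All these data pass to $X^\tau$.

The closure $K$ of the complement of the necks is common to $X$ and $X^\tau$. The data on $K$ stay fixed, while $L$ will be chosen later. Put
\[
Y=K\cup([0,\infty)\times\partial K),\qquad Y_r=K\cup([0,r]\times\partial K).
\]
The map $(x,y)\mapsto e^{-x}y$ identifies each end of $Y$ conformally with a punctured ball in $\R^4$. Filling in the punctures gives a closed manifold $\bar Y$ with a smooth conformal structure.

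Let $M$ be one of $X$, $X^\tau$ and $\bar Y$. Extension by zero is an isomorphism $H^2(K,\partial K;\R)\cong H^2(M;\R)$ respecting intersection forms. Fix a $b$-dimensional space $P$ of closed two-forms, supported in the interior of $K$, which represents a maximal positive definite subspace. Write $P^+$ for the space of their selfdual parts. Then
\begin{equation}\label{hodge}
\Omega^2_+(M)=P^+\oplus d^+\Omega^1(M),\qquad P^+\cong P.
\end{equation}
Indeed, if $p\in P$ and $p+da$ is anti-selfdual, then $[p]^2\le0$ and so $p=0$. Since the cokernel of $d^+$ has dimension $b$ by Hodge theory, (\ref{hodge}) follows, both for smooth forms and for Sobolev completions.

For a real one-form $a$, the connection $A+a$ has covariant derivative $\nabla_A+ia$. We normalize the curvature to be a real form with $F_{A+a}=F_A+da$. For a positive spinor $\phi$, the selfdual form $\sigma(\phi)$ is defined by $\langle\sigma(\phi),\omega\rangle=\langle i\omega\cdot\phi,\phi\rangle$. This is the usual quadratic term, up to a positive factor which can be absorbed by rescaling spinors. Clifford multiplication $i\omega\cdot$ by a selfdual form of length one has eigenvalues $\pm\sqrt2$. So $|\sigma(\phi)|=\sqrt2|\phi|^2$ and $|\nabla\sigma(\phi)|\le2\sqrt2|\phi||\nabla_A\phi|$. In particular, for \emph{every} $spin^c$-connection $A$,
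\begin{equation}\label{sigma}
|\phi|^2\le|\sigma(\phi)|,\qquad
|\sigma(\phi)|+|\nabla\sigma(\phi)|\le3\left(|\phi|^2+|\nabla_A\phi|^2\right).
\end{equation}
With $\Delta=d^*d$, the Weitzenb\"ock formula reads
\begin{equation}\label{weitz}
\mathrm{Re}\langle D_A^*D_A\phi,\phi\rangle
=\tfrac12\Delta|\phi|^2+|\nabla_A\phi|^2+\tfrac s4|\phi|^2+\langle F_A^+,\sigma(\phi)\rangle .
\end{equation}

As the spheres separate, $H^1(X;\Z)=H^1(K;\Z)=H^1(X^\tau;\Z)$. Represent a basis by smooth maps $g_j:K\to\T$. Because $S^3$ is simply connected, we may take them to be $1$ near $\partial K$ and extend them by $1$ over the necks. The affine space $A_0+\mathrm{span}_\R(ig_j^{-1}dg_j)$ meets each orbit of the based gauge group in $A_0+\ker d$ in exactly one orbit of the lattice generated by the $g_j$. (Take one base point on each neck.) Its quotient by this lattice is therefore both $Pic^0(X)$ and $Pic^0(X^\tau)$. From now on $A$ denotes a connection in this affine space; in estimates it ranges over a compact fundamental domain. All these connections agree on the necks and have the same curvature $F$, supported in $K$.

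Fix an integer $k>4$. The positive spinors of class $L^2_k$ and the negative spinors of class $L^2_{k-1}$ form Hilbert bundles $\CS^+$ and $\CS^-$ over $Pic^0(X)$. Let $\Omega$ be the space of coexact one-forms of class $L^2_k$, on which $d^+$ is injective, and let $\Omega^+$ be the space of selfdual forms of class $L^2_{k-1}$. The monopole map is given over $A$ by
\[
\mu:\CS^+\oplus\Omega\to\CS^-\oplus\Omega^+,\qquad
\mu(\phi,a)=\left(D_{A+a}\phi,\ d^+a+F^+-\sigma(\phi)\right).
\]

We recall how such a map defines a stable class, in the version for pairs due to Schwarz; see \cite[Section 2]{BF} and \cite[Section 2]{Survey}, and \cite[Section 2]{Tomlin} for a detailed comparison with the version for spheres. Let $f=l+c:\CA\to B\times H$ be a $\T$-map of Hilbert bundles over a compact manifold $B$, with $l$ linear Fredholm and $c$ compact. Suppose that $f^{-1}(0)$ lies in the interior of a disk bundle $\CD$. Since $f$ is proper on closed bounded sets, $|f|>\delta$ on the sphere bundle $\partial\CD$ for some $\delta>0$. Choose a finite dimensional invariant subspace $U\subset H$, with orthogonal projection $p_U$, such that $U+\im l=H$ in each fiber and $|c-p_Uc|<\delta$ on $\CD$. The map
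\[
l+p_Uc:\left(\CD\cap l^{-1}U,\ \partial\CD\cap l^{-1}U\right)\to(U,\,U\setminus\{0\})
\]
represents a class $[f]\in\pi^0_{\T,H}(B;\ind l)$, which is independent of the choices and natural under bundle isomorphisms. We always stabilize by both $\R$ and $\C$. Three properties can be read off from the construction.
\begin{itemize}
\item[(H)] A compact homotopy $l+c_t$ with uniformly bounded zero sets does not change the class. If a compact linear map $R$ is moved from $c$ to $l$, the two classes correspond under the identification of index bundles along $l+tR$. For both statements, apply the construction over $B\times[0,1]$.
\item[(P)] $[f_0\times f_1]=[f_0]\wedge[f_1]$. Take $U=U_0\oplus U_1$.
\item[(R)] If $c$ takes values in a closed invariant subspace $H_0$ with $H_0+\im l=H$ in each fiber, then $f$ and its restriction $l^{-1}H_0\to B\times H_0$ have the same class. Indeed, $U$ can be chosen inside $H_0$, and then the two finite dimensional maps coincide.
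\end{itemize}
The monopole map of \cite{BF} is defined on all one-forms and has the further components $d^*a$ and $a_{harm}$. By (R), it has the same class as $\mu$. The linear part of $\mu$ is $D_A\oplus d^+$, with index $\ind(D)-P$ by (\ref{hodge}). An orientation of $P$, used for both $X$ and $X^\tau$, places $[\mu]$ in $\pi^b_{\T,H}(Pic^0(X);\ind(D))$. This class does not depend on the metric or on $A_0$ \cite{BF,Survey}.

It remains to compare the two Dirac operators. Choose a smooth path $u:[-\ell,\ell]\to U(n)$, constant near its ends, from the identity to the permutation $(z_i)\mapsto(z_{\tau(i)})$. Fix $\ell$ and the parametrization so that $|u'|\le1$ in operator norm. Write $L=r+\ell$. Then each of $X$ and $X^\tau$ is the union of $Y_r$ and the short neck $N$, which consists of $n$ copies of $[-\ell,\ell]\times S^3$. A spinor on $N$ is an $n$-tuple of spinors on one such cylinder. Multiplying this tuple by $u(x)$, and doing nothing on $Y_r$, defines isomorphisms $V$ from the bundles $\CS^\pm$ of $X$ to those of $X^\tau$. For even $\tau$ one can take $u$ in $SO(n)$, which gives Bauer's gluing map on spinors. The product rule shows that
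\begin{equation}\label{rot}
V^{-1}D_A^\tau V=D_A+R,\qquad \|R\phi\|^2\le\int_N|\phi|^2,
\end{equation}
where $R\phi=u^{-1}u'\,dx\cdot\phi$ has order zero and is supported in $N$. Here and below, $\|\cdot\|$ and $(\cdot\,,\cdot)$ denote the $L^2$-norm and the $L^2$-product. The path $D_A+tR$, followed by $V$, identifies $\ind(D)$ with $\ind(D^\tau)$.

\begin{thm}\label{gluing}
The resulting isomorphism
\[
\pi^b_{\T,H}(Pic^0(X);\ind(D))\cong\pi^b_{\T,H^\tau}(Pic^0(X^\tau);\ind(D^\tau))
\]
takes $[\mu_X]$ to $[\mu_{X^\tau}]$.
\end{thm}

The proof occupies the next section. To deduce the connected sum theorem, one needs the invariant of the sphere. The argument for it is standard, compare \cite{Baraglia}.

\begin{prop}\label{sphere}
The class $[\mu_{S^4}]$ is that of the identity.
\end{prop}

\begin{proof}
Take the round metric and the spin connection. At a zero of the homotopy $(D_{A+ta}\phi,\,d^+a-t\sigma(\phi))$, integration of (\ref{weitz}) gives
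\[
0=\|\nabla_{A+ta}\phi\|^2+3\|\phi\|^2+t^2\|\sigma(\phi)\|^2 .
\]
So $\phi=0$ and then $a=0$. At $t=0$ the map is a linear isomorphism, and (H) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
Let $X=M_0\sqcup M_1\sqcup S^4$, cut so that $X_1^+$, $X_2^-$ and $X_3^\pm$ are standard balls. For the cycle $\tau=(1\,2\,3)$ one gets $X^\tau=(M_0\#M_1)\sqcup S^4\sqcup S^4$. Now combine Theorem \ref{gluing} with (P) and Proposition \ref{sphere}.
\end{proof}

\section{Proof of the gluing theorem}

Changing $r$ deforms the metrics and the isomorphism of Theorem \ref{gluing} continuously. So it is enough to prove the theorem for one value of $r$. We first choose this value, together with a finite dimensional space $W$ of selfdual forms, and prove the estimate. The first homotopy then projects the curvature equation to $W$. The second one adds the operator $R$.

\subsection{The test forms}
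The following statement involves neither spinors nor the monopole equations. We write $\|\omega\|_{L^1_1}=\int(|\omega|+|\nabla\omega|)$.

\begin{prop}\label{test}
For every $\eps>0$ there are numbers $r$ and $C$ and a finite dimensional space $E$ of smooth one-forms, supported in the interior of $Y_r$, with the following properties. The operator $d^+$ is injective on $E$, and the $L^2$-orthogonal projection $\Pi$ onto $W=P^+\oplus d^+E$ satisfies
\[
\|\omega\|_{L^1(K)}\le\eps\|\omega\|_{L^1_1(Y_r)}+C\|\Pi\omega\|
\]
for all selfdual forms $\omega$ of class $C^1$ on $Y_r$.
\end{prop}

\begin{proof}
Consider the selfdual forms on $K$ with $\|\omega\|_{L^1(K)}=1$ and $\|\omega\|_{L^1_1(K)}\le2/\eps$. By Rellich's theorem they lie in a compact subset of $L^1(K)\setminus\{0\}$. The open sets $\{\omega:|(\omega,\eta)|>1\}$ cover $L^1(K)\setminus\{0\}$, as $\eta$ runs through the smooth selfdual forms supported in the interior of $K$. Let $\eta_1,\dots,\eta_m$ give a finite subcover of the compact subset. Then every $\omega$ satisfies
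\begin{equation}\label{cover}
\|\omega\|_{L^1(K)}\le\tfrac\eps2\|\omega\|_{L^1_1(K)}+\max_j|(\omega,\eta_j)|,
\end{equation}
because after scaling the left side to $1$, one of the two terms on the right exceeds $1$.

Selfduality is conformally invariant. So (\ref{hodge}), applied to $\bar Y$, gives $\eta_j=p_j^++d^+a_j$ with $p_j\in P$ and $a_j$ smooth on $\bar Y$. Near the punctures $a_j$ is bounded in the Euclidean metric, so $|a_j|=O(e^{-x})$ in the metric of $Y$. For $r>1$, let $\beta$ be a smooth function which is $1$ on $Y_{r-1}$, has support in the interior of $Y_r$ and satisfies $|d\beta|\le2$. Put $w_j=p_j^++d^+(\beta a_j)$. As $d^+a_j$ is supported in $K$,
\[
w_j-\eta_j=(d\beta\wedge a_j)^+ .
\]
Choose $r$ so large that these $m$ forms have pointwise norm at most $\eps/2$. Let $E$ be a complement to the kernel of $d^+$ in the span of the $\beta a_j$. Then $w_j\in W$, whence
\[
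|(\omega,\eta_j)|\le\tfrac\eps2\|\omega\|_{L^1(Y_r)}+|(\omega,w_j)|
\le\tfrac\eps2\|\omega\|_{L^1(Y_r)}+\|w_j\|\,\|\Pi\omega\| .
\]
Insert this in (\ref{cover}) and take $C=\max_j\|w_j\|$.
\end{proof}

The number
\[
\kappa=\max_K\left(\tfrac12+\tfrac14|s|+|F^+|\right)
\]
depends only on the data on $K$. Apply the proposition with $\eps=1/(12\kappa)$. This fixes $r$, and with it the metrics on $X$ and $X^\tau$, for the rest of the proof. The forms in $E$ and $W$ extend by zero over $N$ to both manifolds. For $t\in[0,1]$ put
\[
\Pi_t=(1-t)\,\mathrm{id}+t\,\Pi .
\]
These operators are selfadjoint on $L^2$ and satisfy $0\le\Pi\le\Pi_t\le\mathrm{id}$.

\subsection{The estimate}

\begin{lem}\label{estimate}
Let $\phi$ be a positive spinor and $\alpha$ a one-form, both of class $L^2_k$ on $X$ or on $X^\tau$. Suppose that for some $t\in[0,1]$
\[
\|D_{A+\alpha}\phi\|^2\le\int_N|\phi|^2
\qquad\text{and}\qquad
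d^+\alpha=\Pi_t\left(\sigma(\phi)-F^+\right).
\]
Then $\|\phi\|^2\le2\kappa^2C^2+2\|F^+\|^2$.
\end{lem}

\begin{proof}
Write $\sigma=\sigma(\phi)$ and $\CE=\|\phi\|^2+\|\nabla_{A+\alpha}\phi\|^2$. Integration of (\ref{weitz}) gives
\[
\int_N|\phi|^2\ \ge\ \|\nabla_{A+\alpha}\phi\|^2
+\int\left(\tfrac s4|\phi|^2+\langle F^+,\sigma\rangle\right)+(d^+\alpha,\sigma).
\]
The integrand on the right equals $\frac32|\phi|^2$ on the necks. On $K$ it is at least $\frac12|\phi|^2-\kappa|\sigma|$, by (\ref{sigma}). For the last term, $0\le\Pi\le\Pi_t\le\mathrm{id}$ yields
\[
2(d^+\alpha,\sigma)=2(\Pi_t\sigma,\sigma)-2(\Pi_tF^+,\sigma)
\ge(\Pi_t\sigma,\sigma)-(\Pi_tF^+,F^+)\ge\|\Pi\sigma\|^2-\|F^+\|^2 .
\]
Together, these inequalities imply
\[
\CE+\|\Pi\sigma\|^2\le2\kappa\|\sigma\|_{L^1(K)}+\|F^+\|^2 .
\]
On the other hand, $\|\sigma\|_{L^1_1}\le3\CE$ by (\ref{sigma}). So Proposition \ref{test} gives
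\[
2\kappa\|\sigma\|_{L^1(K)}\le\tfrac12\CE+2\kappa C\|\Pi\sigma\|
\le\tfrac12\CE+\|\Pi\sigma\|^2+\kappa^2C^2 .
\]
Hence $\frac12\CE\le\kappa^2C^2+\|F^+\|^2$.
\end{proof}

\subsection{The first homotopy}
This subsection is written for $X$ and applies equally to $X^\tau$. The forms in $E$ need not be coexact, so we build a change of gauge into the homotopy. For $e\in E$ let $e'\in\Omega$ be its coexact part. The difference $e-e'$ is smooth and closed. Thus $d^+e'=d^+e$, and $e\mapsto e'$ is an isomorphism from $E$ onto a subspace $E'\subset\Omega$. By (\ref{hodge}),
\begin{equation}\label{preimage}
E'=\{a\in\Omega: d^+a\in W\},\qquad W+d^+\Omega=\Omega^+ .
\end{equation}
Define a linear map $z$ on $\Omega$ by $z(e')=e-e'$ on $E'$ and $z=0$ on the orthogonal complement of $E'$. It has finite rank, and its values are smooth closed one-forms. Consider the compact homotopy
\[
\mu_t(\phi,a)=\left(D_{A+a+tz(a)}\phi,\ d^+a+\Pi_t(F^+-\sigma(\phi))\right),\qquad t\in[0,1],
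\]
which starts at $\mu_0=\mu$.

\begin{lem}\label{first}
The zeros of $\mu_t$ are bounded in $L^2_k$, uniformly in $t$ and $A$.
\end{lem}

\begin{proof}
At a zero put $\alpha=a+tz(a)$. Then $D_{A+\alpha}\phi=0$ and $d^+\alpha=d^+a$, so Lemma \ref{estimate} bounds $\|\phi\|$. What remains is elliptic regularity on a fixed closed manifold. We have
\[
F^+_{A+\alpha}=(1-t)\sigma(\phi)+t\left(F^+-\Pi F^++\Pi\sigma(\phi)\right).
\]
The second summand is bounded in $C^0$, since $\sigma(\phi)$ is bounded in $L^1$ and $\Pi$ has a smooth kernel. The first summand contributes a nonnegative term to (\ref{weitz}). So the $C^2$-function $h=|\phi|^2$ satisfies $\Delta h\le\lambda h$ with a uniform constant $\lambda$. As the heat kernel is nonnegative, $e^{y(\lambda-\Delta)}h$ is nondecreasing in $y\ge0$. Therefore
\[
h\le e^{\lambda}e^{-\Delta}h\le\mathrm{const}\cdot\|h\|_{L^1},
\]
and $\phi$ is bounded in $C^0$.

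Fix $p>4$ and apply the elliptic $L^p$-estimates to
\[
d^+a=\Pi_t(\sigma(\phi)-F^+),\qquad D_A\phi=-i\alpha\cdot\phi .
\]
The first equation bounds the coexact form $a$, hence also $\alpha$, in $L^p_1$. The second then bounds $\phi$ in $L^p_1$. For $j\ge1$, multiplication is continuous on $L^p_j$, and so are $\Pi_t$ and $z$. Thus the same equations turn a bound in $L^p_j$ into a bound in $L^p_{j+1}$. By induction $(\phi,a)$ is bounded in $L^p_k\subset L^2_k$.
\end{proof}

By (H), $[\mu]=[\mu_1]$. The compact part of $\mu_1$ takes values in $\CS^-\oplus W$. So by (R) and (\ref{preimage}) we may restrict $\mu_1$ to $\CS^+\oplus E'$. Identify $E'$ with $E$ and note that $e'+z(e')=e$. The restriction becomes
\begin{equation}\label{nu}
\begin{gathered}
\nu:\CS^+\oplus E\to\CS^-\oplus W,\\
\nu(\phi,e)=\left(D_{A+e}\phi,\ d^+e+\Pi(F^+-\sigma(\phi))\right).
\end{gathered}
\end{equation}
Hence $[\mu_X]=[\nu]$. Likewise $[\mu_{X^\tau}]=[\nu^\tau]$, where $\nu^\tau$ is given by the same formula on $X^\tau$, with the same spaces $E$ and $W$. In both cases the restriction respects the identification of the cokernel of $d^+$ with $P$, which now is $W/d^+E\cong P$.

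\subsection{The second homotopy}
The forms in $E$ and $W$ are supported in $Y_r$, where $V$ is the identity. So $V$ commutes with Clifford multiplication by $e\in E$, and $\Pi\sigma(V\phi)=\Pi\sigma(\phi)$. Let $V$ act as the identity on $E$ and $W$. By (\ref{rot}), the compact homotopy
\[
\nu_t(\phi,e)=\left(D_{A+e}\phi+tR\phi,\ d^+e+\Pi(F^+-\sigma(\phi))\right),\qquad t\in[0,1],
\]
joins $\nu_0=\nu$ to $\nu_1=V^{-1}\nu^\tau V$.

\begin{lem}\label{second}
The zeros of $\nu_t$ are bounded in $L^2_k$, uniformly in $t$ and $A$.
\end{lem}

\begin{proof}
At a zero, $\|D_{A+e}\phi\|^2=t^2\|R\phi\|^2\le\int_N|\phi|^2$ and $d^+e=\Pi_1(\sigma(\phi)-F^+)$. Lemma \ref{estimate} bounds $\|\phi\|$. This bounds $\Pi\sigma(\phi)$, hence $d^+e$, and hence $e$ in the finite dimensional space $E$. Now
\[
D_A\phi=-ie\cdot\phi-tR\phi
\]
is a linear elliptic equation whose coefficients are bounded with all their derivatives. So the $L^2$-bound on $\phi$ gives an $L^2_k$-bound.
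\end{proof}

By (H), $[\nu]=[V^{-1}\nu^\tau V]$, where the index bundles are identified along $D_A+tR$. Thus the isomorphism of Theorem \ref{gluing} takes $[\mu_X]=[\nu]$ to $[\nu^\tau]=[\mu_{X^\tau}]$. This proves the theorem. \qed

\section{Applications and Problems}

The applications of Theorem \ref{sum} to connected sums of symplectic manifolds and of elliptic surfaces can be found in \cite{Bauer}. We record here two variants which the proof gives without further analysis.

Suppose the $spin^c$-structure comes from a spin structure and $\tau$ is even, as it is in the proof of Theorem \ref{sum}. Take for $A_0$ the spin connection and choose $u$ in $SO(n)$. The element $j\in Pin(2)$ acts on forms by $-1$, so it commutes with $\Pi$ and $z$. It commutes with $V$ and $R$ because $u$ is real. Hence both homotopies are $Pin(2)$-equivariant.

Theorem \ref{gluing} also holds if $S^3$ is replaced by a spherical space form $S^3/\Gamma$, provided the $spin^c$-structures on the $n$ necks are identified with one another. Such gluings are among those treated in \cite{Man}. Choose $A_0$ to be the same translation invariant connection with flat determinant on all necks. The scalar curvature is still $6$, and the groups $H^1(S^3/\Gamma;\Z)$ and $H^2(S^3/\Gamma;\R)$ vanish, so the $g_j$ and $P$ can be chosen as before. The only other change is that $\bar Y$ is an orbifold, for which (\ref{hodge}) follows from the Hodge theorem for orbifolds \cite{Baily}.

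The map (\ref{nu}) represents the invariant with a connection which moves in a finite dimensional space and is constant on the short neck. Positive scalar curvature entered the proof of Theorem \ref{gluing} only in Lemma \ref{estimate}. This suggests a question.

\begin{problem}
Do the relative invariants of four-manifolds with boundary admit a similar description, and does it shorten the proof of the gluing theorem along an arbitrary rational homology sphere?
\end{problem}

\end{document}
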